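\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{\bf Stabilities of all orders for the theorems\\ of Katona and Kleitman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katona determined the largest families of subsets of $[n]$ whose pairwise unions have size at most $s$, and Kleitman extended his bound to families of diameter at most $s$. Frankl, and then Li and Wu, found the exact loss in size when an $s$-union family must have one, respectively two, members outside every extremal family. We solve the problem with $m$ such members, for both unions and diameters, for all $4\le s\le n-2$ and all $m\le\binom{N-2}{d-1}$, where $d=\lfloor s/2\rfloor$ and $N=n-s+2d$. When $n\ge Cs$ for an absolute constant $C$, we solve it for every $m$. This requires a diameter version of the overflow theorems of Frankl and Wang. For $2d$-union families we also obtain the optimal concave bound in $m$ for every $n\ge 2d+2$.
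\end{abstract}

\section{Introduction}

For a family $\cF\subseteq 2^{[n]}$, let $\cF_i$ be the family of its $i$-element members. We write $A+B$ for the symmetric difference of two sets and call $|A+B|$ their \emph{distance}. The ball with center $c\subseteq[n]$ and radius $r$ is denoted by $B(c,r)$. The families $\cF+c=\{F+c:F\in\cF\}$ are the \emph{translates} of $\cF$. A family is \emph{hereditary} if it contains all subsets of its members. In the \emph{lexicographic order}, $A$ precedes $B$ when $\min(A+B)\in A$.

\subsection{Uniform intersecting families}

A family is \emph{$t$-intersecting} if any two members, equal or not, share at least $t$ elements. It is \emph{intersecting} if this holds with $t=1$. By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, an intersecting family $\cA\subseteq\binom{[n]}k$ with $n\ge2k$ is no larger than a full star. The distance of $\cA$ from a star is measured by its \emph{diversity} $\gamma(\cA)$, the minimum over $y\in[n]$ of the number of members avoiding $y$.

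The theorems of Hilton and Milner \cite{HM} and of Han and Kohayakawa \cite{HK} treat $\gamma\ge1$ and $\gamma\ge2$. The work of Frankl \cite{Fdeg}, Kupavskii and Zakharov \cite{KZ} and Kupavskii \cite{Kup} replaces these individual steps by a sharp bound on $|\cA|$ in terms of $\gamma(\cA)$. Our aim is to do the same for non-uniform families.

\subsection{Non-uniform families with bounded union or diameter}

A family $\cF\subseteq2^{[n]}$ is \emph{$s$-union} if $|F\cup F'|\le s$ for all $F,F'\in\cF$. Equivalently, the complements of its members are $(n-s)$-intersecting. Such a family has \emph{diameter} at most $s$, that is, all its distances are at most $s$. Throughout the paper $4\le s\le n-2$, and
\[
d=\lfloor s/2\rfloor,\qquad
N=\begin{cases}n,&s=2d,\\ n-1,&s=2d+1,\end{cases}\qquad
V=\sum_{i=0}^d\binom Ni,\qquad M=\binom{N-2}{d-1}.
\]
Thus $d\ge2$ and $N\ge2d+2$. The \emph{Katona families} are
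\[
\cK(n,2d)=\{F:|F|\le d\},\qquad \cK(n,2d+1)=\{F:|F\setminus\{y\}|\le d\}\quad(y\in[n]).
\]
Their sizes are $V$ and $2V$, respectively.

\begin{theorem}[Katona \cite{Kat}, Kleitman \cite{Kle}]
Every $s$-union family, and more generally every family of diameter at most $s$, has at most $|\cK(n,s)|$ members.
\end{theorem}

Following Frankl and Wang \cite{FWo}, we call $\sigma(\cF)=\min_{\cK}|\cF\setminus\cK|$ the \emph{overflow} of $\cF$, where $\cK$ runs over the Katona families for the given $s$. The diameter is invariant under translation, so in that setting the appropriate quantity is
\[
\kappa(\cF)=\min_{\cK,\,c}|\cF\setminus(\cK+c)|.
\]
The first two stability bounds read as follows.

\begin{theorem}[Frankl \cite{F17}, Li--Wu \cite{LW}]\label{thm:LW}
Let $\cF\subseteq2^{[n]}$ be $s$-union.\\
{\rm(1)} If $\sigma(\cF)\ge1$, then $|\cF|\le|\cK(n,s)|-\binom{N-d-1}{d}+1$.\\
{\rm(2)} If $\sigma(\cF)\ge2$ and $s\ge6$, then $|\cF|\le|\cK(n,s)|-\binom{N-d-1}{d}-\binom{N-d-2}{d-1}+2$.
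\end{theorem}

Li and Wu phrase (2) by excluding the subfamilies of the Katona family and of Frankl's extremal family. This is equivalent, because one may pass to the hereditary closure, and a hereditary $s$-union family of overflow $1$ lies in Frankl's family. They also list the cases of equality and give a variant for $s\in\{4,5\}$.

Several extensions are known. Wu, Feng and Li \cite{WFL} obtained further steps for $s$-union families from an inequality for cross-intersecting families. For the diameter, the first step is due to Frankl \cite{F17d} and the second to Wu, Li, Feng, Liu and Yu \cite{WLFLY}. Keevash and Long \cite{KL} proved a sharp bound in terms of $\sigma(\cF)$ for $2d$-union families that are sufficiently close to the maximum size. Their hypothesis is $V-|\cF|<\frac14\min\{1,10^{-6}te^{t^2/n}/n\}\binom{n-1}d$, where $t=n-2d$. At the other end of the scale, Frankl and Wang \cite{FWo} showed that an $s$-union family has $\sigma\le M$ if $s=2d$ and $n\ge6d$, and $\sigma\le2M$ if $s=2d+1$ and $n>36(d+1)$. All these results bear on one problem.

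\begin{problem}\label{prob}
Given $m$, how large can an $s$-union family with $\sigma(\cF)\ge m$ be? How large can a family of diameter at most $s$ with $\kappa(\cF)\ge m$ be?
\end{problem}

Let $\cL(x)$ consist of the first $x$ members of $\binom{[N]}{d+1}$ in the lexicographic order. Let $\partial(x)$ be the number of $d$-subsets of $[N]$ disjoint from at least one member of $\cL(x)$. This is a Kruskal--Katona function: if $x=\sum_{i\ge0}\binom{a_i}{N-d-1-i}$ in cascade form, then $\partial(x)=\sum_{i\ge0}\binom{a_i}{d-i}$. Put
\[
g(x)=\partial(x)-x,\qquad
f(m)=\begin{cases}\min\{g(x):m\le x\le M\},&1\le m\le M,\\ g(M)+f(m-M),&M<m\le2M.\end{cases}
\]
The extremal families are built from
\[
\cP(x,z)=\tbinom{[N]}{\le d-1}\cup\cL(x)\cup\Bigl\{A\in\tbinom{[N]}d: A\text{ meets every member of }\cL(z)\Bigr\},
\]
where $0\le x,z\le M$. For even $s$ we use $\cP(x,x)$, and for odd $s$ we use
\[
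\cQ(x,z)=\cP(x,z)\cup\{F\cup\{n\}:F\in\cP(z,x)\}\qquad(z\le x).
\]

\begin{theorem}[Main result]\label{thm:main}
Let $4\le s\le n-2$, and assume one of the following.\\
{\rm(1)} $1\le m\le M$.\\
{\rm(2)} $M<m\le2M$, $s$ is odd and $n>36(d+1)$.\\
If $\cF\subseteq2^{[n]}$ is $s$-union with $\sigma(\cF)\ge m$, or has diameter at most $s$ with $\kappa(\cF)\ge m$, then
\[
|\cF|\le|\cK(n,s)|-f(m).
\]
In both settings the bound is attained, by a family $\cP(x,x)$ or $\cQ(x,z)$.
\end{theorem}

Lemma \ref{lem:g} gives the closed forms
\begin{align}
f(m)&=\binom{N-d}{d}-\binom{N-d-m}{d-m}-m&&\text{for }1\le m\le d-1,\label{eq:f1}\\
f(m)&=\binom{N-u}{d}-m&&\text{for }m=\binom{N-u}{d+1-u},\quad 2\le u\le d+1.\label{eq:f2}
\end{align}
The cases $m=1,2$ of \eqref{eq:f1} are the bounds in Theorem \ref{thm:LW}. Our second result extends the theorems of Frankl and Wang to the diameter. It shows that Theorem \ref{thm:main} answers Problem \ref{prob} for every $m$ as soon as $n\ge Cs$.

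\begin{theorem}\label{thm:over}
There is an absolute constant $C$ with the following property. If $n\ge Cs$ and $\cF\subseteq2^{[n]}$ has diameter at most $s$, then $\kappa(\cF)\le M$ for even $s$, and $\kappa(\cF)\le2M$ for odd $s$. Both bounds are attained.
\end{theorem}

For small $n$ the overflow can be larger, as is shown by the $2d$-union families
\[
\cB_j=\{F\subseteq[n]:|F\setminus[2j]|\le d-j\},\qquad 0\le j\le d.
\]
Our third result says that these families determine the optimal concave bound for all $n$.

\begin{theorem}\label{thm:hull}
Let $n\ge2d+2$ and let $\cF\subseteq2^{[n]}$ be $2d$-union. For every real $\lambda\ge0$,
\[
|\cF|+\lambda\sigma(\cF)\le\max_{0\le j\le d}\bigl(|\cB_j|+\lambda\sigma(\cB_j)\bigr).
\]
Moreover, if $\sigma(\cF)\ge\sigma(\cB_j)>\sigma(\cB_{j-1})$ for some $j\ge1$, then $|\cF|\le|\cB_j|$.
\end{theorem}

The limit $\lambda\to\infty$ is a case of a recent theorem of Gu and Wu \cite{GW}. It gives $\sigma(\cF)\le M$ for $n\ge4d-1$. Together with \cite{FWo}, this shows that Theorem \ref{thm:main} settles the union version of Problem \ref{prob} for every $m$ when $s=2d$ and $n\ge4d-1$, and when $s=2d+1$ and $n>36(d+1)$.

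The proof of Theorem \ref{thm:main} uses two ideas of Keevash and Long \cite{KL}: Harper's theorem gives sharp local bounds, and a gap in the possible distances from a ball allows one to undo compressions. We locate such a gap exactly and show that one down-shift cannot cross it. Theorem \ref{thm:over} is proved by an approximation followed by an exact count, as in Kupavskii's treatment of diversity \cite{Kdiv}. Theorem \ref{thm:hull} combines the two exchange methods of Ahlswede and Khachatrian \cite{AK97,AK99}, a combination also used in \cite{ABEK,GW}.

\medskip
\noindent{\bf Organization.}
Section \ref{sec:pre} collects the tools. Section \ref{sec:even} contains the key structural result for even diameter. Theorems \ref{thm:main}, \ref{thm:over} and \ref{thm:hull} are proved in Sections \ref{sec:main}, \ref{sec:over} and \ref{sec:hull}. The last section records what remains open.

\section{Preliminaries}\label{sec:pre}

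\subsection{Results on intersecting families}

\begin{theorem}\label{thm:div}
Let $k\ge3$, $n>2k$, and let $\cA\subseteq\binom{[n]}k$ be intersecting.\\
{\rm(1) (Kupavskii--Zakharov \cite{KZ})} If $\gamma(\cA)\ge\binom{n-4}{k-3}$, then $|\cA|\le\binom{n-1}{k-1}-\binom{n-4}{k-1}+\binom{n-4}{k-3}$.\\
{\rm(2) (Frankl--Wang \cite{FWd})} If $n>36k$, then $\gamma(\cA)\le\binom{n-3}{k-2}$.
\end{theorem}

Two families are \emph{cross $i$-intersecting} if each member of one shares at least $i$ elements with each member of the other.

\begin{theorem}[Pyber \cite{Pyb}]\label{thm:pyber}
If $n\ge2k$ and $\cA,\cA'\subseteq\binom{[n]}k$ are cross $1$-intersecting, then $|\cA||\cA'|\le\binom{n-1}{k-1}^2$.
\end{theorem}

A \emph{$p$-random set} contains each element of $[n]$ independently with probability $p$. We need the following case of a lemma of Dinur and Friedgut \cite{DF}; see \cite[Lemma 3.8]{KeL}.

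\begin{lemma}[Dinur--Friedgut]\label{lem:DF}
For every positive integer $r$ there is a constant $J(r)$ such that the following holds. Let $1\le k\le n/200$ and $\cA\subseteq\binom{[n]}k$. Suppose that a $\frac1{100}$-random set contains a member of $\cA$ with probability at most $0.9$. Then some set of size at most $J(r)$ meets all but at most $(k/n)^r\binom nk$ members of $\cA$.
\end{lemma}

\subsection{Shadows and the lexicographic order}

The \emph{$b$-shadow} of a family of $k$-sets consists of the $b$-subsets of its members. By double counting, a family of $x$ $k$-subsets of a $w$-set has a $b$-shadow of size at least
\begin{equation}\label{eq:lym}
x\binom wb\Big/\binom wk\qquad(b\le k).
\end{equation}
By the Kruskal--Katona theorem \cite{Kru,Kat68}, $\partial(x)$ is the least size of the $d$-shadow of $x$ sets of size $N-d-1$, on any ground set.

\begin{lemma}[Katona \cite{Kat}]\label{lem:kat}
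If $\cF\subseteq2^{[n]}$ is $s$-union and $1\le i\le s/2$, then
\[
|\cF_i|+\frac{n-s-1+i}{i}\,|\cF_{s+1-i}|\le\binom ni.
\]
\end{lemma}

\begin{proof}
Put $t=n-s$ and $k=t-1+i$. The complements of the members of $\cF_{s+1-i}$ form a $t$-intersecting family of $k$-sets whose $i$-shadow is disjoint from $\cF_i$. By Katona's intersecting shadow theorem, the ratio of the size of this shadow to that of the family is at least $\binom{2k-t}{i}/\binom{2k-t}{k}=k/i$.
\end{proof}

Order all sets first by size and then lexicographically. Harper's theorem \cite{Har} states that, for every $\rho\ge0$, an initial segment of this order has the smallest $\rho$-neighborhood among all families of its size.

\begin{lemma}\label{lem:harper}
Let $a,b\ge0$ and $\nu>a+b$. Let $\cY\subseteq2^{[\nu]}$ have at least $x$ members, all of size greater than $a$, where $x\le\binom\nu{a+1}$. Put
\[
\cD(\cY)=\{A\subseteq[\nu]:|A|\le b,\ |A+Z|>a+b\text{ for some }Z\in\cY\}.
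\]
Then $|\cD(\cY)|$ is at least the number of $b$-subsets of $[\nu]$ that are disjoint from at least one of the lexicographically first $x$ members of $\binom{[\nu]}{a+1}$.
\end{lemma}

\begin{proof}
We may assume $|\cY|=x$. The $(\nu-a-b-1)$-neighborhood of $\binom{[\nu]}{\le a}\cup\cY$ consists of all sets of size less than $\nu-b$ and the complements of the members of $\cD(\cY)$. By Harper's theorem, $|\cD(\cY)|$ is smallest when $\cY$ is the lexicographic segment. In that case $\cD(\cY)$ is the family counted in the statement.
\end{proof}

For the rest of the paper, put
\[
L=\binom{N-3}{d-2},\qquad \Lambda=\binom{N-2}{d}-M=\binom{N-3}{d}-L>0.
\]
Note that $M-L=\binom{N-3}{d-1}\ge L$.

\begin{lemma}\label{lem:g}
{\rm(1)} If $x,z\ge0$ and $x+z\le M$, then $0\le g(x+z)\le g(x)+g(z)$.\\
{\rm(2)} We have $g(L)=g(M)=\Lambda$, and $g(x)\ge\Lambda$ for $L\le x\le M+L$.\\
{\rm(3)} The formulas \eqref{eq:f1} and \eqref{eq:f2} hold.
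\end{lemma}

\begin{proof}
Put $k=N-d-1$. Then $\partial(x)$ is the size of the $d$-shadow of the complements of the members of $\cL(x)$, which are $k$-sets. For $x\le M$ they lie in $[3,N]$, so \eqref{eq:lym} gives $\partial(x)\ge x$. Placing two such families on disjoint ground sets and applying the Kruskal--Katona theorem gives $\partial(x+z)\le\partial(x)+\partial(z)$. This proves (1).

Let $m_u=\binom{N-u}{d+1-u}$ for $2\le u\le d+1$, so that $m_2=M$ and $m_3=L$. The family $\cL(m_u)$ consists of the $(d+1)$-sets containing $[u]$, and $\partial(m_u)=\binom{N-u}d$. Let $u\ge3$ and $m_u\le x\le m_{u-1}$. The last $x-m_u$ complements have the form $\{u\}\cup P$ with $P\in\binom{[u+1,N]}{k-1}$. Since $d\le k$ and $(d-1)+(k-1)\ge N-u$, we have $\binom{N-u}{d-1}\ge\binom{N-u}{k-1}$. By \eqref{eq:lym}, they add at least $x-m_u$ sets containing $u$ to the shadow. Hence $g(x)\ge g(m_u)$, and \eqref{eq:f2} follows.

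For $M\le x\le M+L$, the last $x-M$ complements have the form $\{2\}\cup P$ with $P\in\binom{[4,N]}{k-1}$. The same argument gives $g(x)\ge g(M)$, which completes (2).

For $x\le m_d=k+1$, all complements lie in one $(k+1)$-set, and
$g(x)=\binom{k+1}d-\binom{k+1-x}{d-x}-x$.
In this range $g(x+1)-g(x)=\binom{k-x}{d-x}-1$ is nonnegative for $x\le d$ and negative afterwards. Also $g(d-1)=g(k+1)$. Together with \eqref{eq:f2} for $u=d$, this gives \eqref{eq:f1}.
\end{proof}

\subsection{The shifting operations}

The \emph{down-shift} $D_j$ replaces each $F\in\cF$ by $F\setminus\{j\}$, unless that set is already in $\cF$. It preserves the size and does not increase the diameter \cite{Kle}. If $\cF$ is not hereditary, some down-shift decreases $\sum_{F\in\cF}|F|$. A hereditary family of diameter at most $s$ is $s$-union, since $F\cup F'=F+(F'\setminus F)$.

\begin{fact}\label{fact:her}
If $\cF$ is hereditary, then $\kappa(\cF)=\sigma(\cF)$.
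\end{fact}

\begin{proof}
Let $\cK$ be a Katona family and let $j\in c$. If $\cK+c$ contains just one set of a pair $\{A,A\cup\{j\}\}$ with $j\notin A$, that set is $A\cup\{j\}$, and $\cK+(c\setminus\{j\})$ contains $A$ instead. Thus deleting $j$ from $c$ does not decrease $|\cF\cap(\cK+c)|$.
\end{proof}

For $i<j$, the \emph{left shift} replaces $j$ by $i$ in each member containing $j$ but not $i$, unless the resulting set is already present. A family fixed by all left shifts is \emph{shifted}. Repeated left shifts produce a shifted family and preserve the number of members of each size.

\begin{fact}[See \cite{Fsh}]\label{fact:shift}
Simultaneous left shifts preserve the cross $i$-intersecting property. If two shifted families are cross $i$-intersecting, then for any members $A$ and $A'$ of the respective families there is a $q$ with $|A\cap[q]|+|A'\cap[q]|\ge q+i$.
\end{fact}

\section{A result for families of even diameter}\label{sec:even}

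\begin{theorem}\label{thm:key}
Let $d\ge2$ and $N\ge2d+2$. Suppose that $\cF\subseteq2^{[N]}$ has diameter at most $2d$ and $|\cF|>V-\Lambda$. Then there is a ball $B$ of radius $d$ such that $x=|\cF\setminus B|$ satisfies
\[
x<L\qquad\text{and}\qquad|\cF|\le V-g(x).
\]
\end{theorem}

\begin{proof}
Let $B$ be any ball of radius $d$ with $x=|\cF\setminus B|\le M+L$. After a translation, Lemma \ref{lem:harper} with $a=b=d$ gives $|B\setminus\cF|\ge\partial(x)$. Hence $|\cF|\le V-g(x)$, and Lemma \ref{lem:g}(2) forces $x<L$. It therefore suffices to find a ball of radius $d$ missing at most $M+L$ members of $\cF$. We use induction on $\sum_{F\in\cF}|F|$.

\medskip
{\bf Case 1.} $\cF$ is hereditary.

Then $\cF$ is $2d$-union. Take $B=B(\emptyset,d)$. For $1\le i\le d$, the coefficient in Lemma \ref{lem:kat} is at least $(N-d-1)/d=1+\Lambda/M$. Summing over $i$ gives $V-|\cF|\ge x\Lambda/M$; compare \cite[Lemma 3.1]{CFW}. Thus $x<M$.

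\medskip
{\bf Case 2.} $D_j(\cF)\ne\cF$ for some $j$.

By induction, some ball $B(c,d)$ misses fewer than $L$ members of $D_j(\cF)$. For a set $F$, write $F^*=(F+c)\setminus\{j\}$. The down-shift does not change $F^*$, so fewer than $L$ members of $\cF$ have $|F^*|>d$. The members with $|F^*|<d$ lie in both $B(c,d)$ and $B(c+\{j\},d)$. The remaining members correspond to
\[
\cA_0=\{F^*:F\in\cF,\ |F^*|=d,\ j\notin F+c\},\qquad
\cA_1=\{F^*:F\in\cF,\ |F^*|=d,\ j\in F+c\}.
\]
Those of the first kind lie in $B(c,d)$, and those of the second kind lie in $B(c+\{j\},d)$.

Disjoint sets from $\cA_0$ and $\cA_1$ would give two members of $\cF$ at distance $2d+1$. So these are cross $1$-intersecting families of $d$-subsets of an $(N-1)$-set. By Theorem \ref{thm:pyber}, one of them has at most $M$ members. Hence one of the two balls misses fewer than $M+L$ members of $\cF$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

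The hereditary closure of an $s$-union family is $s$-union, and its overflow is no smaller. By Fact \ref{fact:her}, it is enough to prove the upper bound for a family $\cF$ of diameter at most $s$ with $\kappa(\cF)\ge m$. Note that $f(m)\le\Lambda$ for $m\le M$, and $f(m)\le2\Lambda$ for $m\le2M$.

\medskip
{\bf Case I.} $s=2d$.

We may assume $|\cF|>V-\Lambda$. Theorem \ref{thm:key} gives an $x$ with $m\le x<L$ and $|\cF|\le V-g(x)\le V-f(m)$.

\medskip
{\bf Case II.} $s=2d+1$.

We may assume $|\cF|>2V-2\Lambda$.

\medskip
{\bf Claim.} After a translation, fewer than $M$ members of $\cF$ have size at least $d+2$.

\begin{proof}
Split $\cF$ into $\cF'$ and $\cF''$ according to the parity of the size, with $|\cF'|>V-\Lambda$. Distances within $\cF'$ are even, so $\cF'$ has diameter at most $2d$. The projection $F\mapsto F\setminus\{n\}$ to $2^{[N]}$ is injective on each part and does not increase distances.

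Apply Theorem \ref{thm:key} to the projection of $\cF'$. After a translation, this projection has fewer than $L$ members of size greater than $d$. Consequently it omits fewer than $\Lambda+L=\binom{N-3}d$ sets of size at most $d$. Translating by $\{n\}$ if necessary, we may also assume that the sizes in $\cF'$ have the parity of $d$.

Fewer than $L$ members of $\cF'$ have size at least $d+2$. A member of $\cF''$ of size at least $d+2$ has size at least $d+3$, so its projection has size greater than $d+1$. Suppose that there are at least $\binom{N-3}{d-1}$ such members. The first $\binom{N-3}{d-1}$ sets in $\binom{[N]}{d+2}$ are those containing $[3]$. By Lemma \ref{lem:harper} with $(\nu,a,b)=(N,d+1,d)$, the projection of $\cF'$ then omits at least $\binom{N-3}d$ sets of size at most $d$, a contradiction. The claim follows from $L+\binom{N-3}{d-1}=M$.
\end{proof}

Let $x<M$ be the number of members of size at least $d+2$. The family $\cF_{d+1}$ is intersecting. Writing $\gamma$ for its diversity, we have
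\[
m\le\kappa(\cF)\le x+\gamma.
\]
Apply Lemma \ref{lem:harper} with $(\nu,a,b)=(n,d+1,d)$. The complement of a $(d+2)$-subset of $[n]$ has size $N-d-1$, so $\cF$ omits at least $\partial(x)$ sets of size at most $d$. Since $2V=\sum_{i\le d}\binom ni+\binom Nd$, we obtain
\[
2V-|\cF|\ge g(x)+\Delta,\qquad\text{where }\Delta=\binom Nd-|\cF_{d+1}|.
\]
If $\gamma\ge L$, then $\Delta\ge\Lambda$ by Theorem \ref{thm:div}(1). If $\gamma\le M$, then $\Delta\ge g(\gamma)$. Indeed, the $\gamma$ members avoiding an element $y$ of maximum degree exclude at least $\partial(\gamma)$ of the $(d+1)$-sets containing $y$. In particular $\Delta\ge0$.

\medskip
{\bf Subcase 2.1.} $m\le M$. If $x\ge L$ or $\gamma\ge L$, then $g(x)+\Delta\ge\Lambda\ge f(m)$. Otherwise $m\le x+\gamma<2L\le M$, and Lemma \ref{lem:g}(1) gives $g(x)+\Delta\ge g(x+\gamma)\ge f(m)$.

\medskip
{\bf Subcase 2.2.} $M<m\le2M$ and $n>36(d+1)$. Now $\gamma\le M$ by Theorem \ref{thm:div}(2). The larger of $x$ and $\gamma$ is at least $M/2\ge L$, and the smaller is at least $m-M$. Hence
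\[
g(x)+\Delta\ge g(x)+g(\gamma)\ge\Lambda+f(m-M)=f(m).
\]

\medskip
{\bf Sharpness.} For $x\le M$, every member of $\cL(x)$ contains $\{1,2\}$. It follows that $\cP(x,z)$ is hereditary and $(2d+1)$-union. It also follows that $|F\cup F'|\le2d$ for $F\in\cP(x,z)$ and $F'\in\cP(z,x)$. Moreover $|\cP(x,z)|=V+x-\partial(z)$.

For even $s$, the family $\cP(x,x)$ is therefore $2d$-union, with size $V-g(x)$ and overflow $x$. Choose $x\in[m,M]$ with $g(x)=f(m)$.

For odd $s$ and $z\le x$, we have $\cP(z,x)\subseteq\cP(x,z)$. So $\cQ(x,z)$ is hereditary and $(2d+1)$-union, and its size is $2V-g(x)-g(z)$. It has $z$ members of size $d+2$, and exactly $x$ of its $(d+1)$-sets avoid $n$. For $y\in[N]$, take $i\in\{1,2\}\setminus\{y\}$. All $M$ sets of size $d+1$ that contain $\{i,n\}$ and avoid $y$ belong to $\cQ(x,z)$. Hence the overflow is $x+z$. For $m\le M$, take $z=0$ and $x$ as above. For $m>M$, take $x=M$ and $z\in[m-M,M]$ with $g(z)=f(m-M)$.

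By Fact \ref{fact:her}, all these families have $\kappa=\sigma$. \qed

\section{Proof of Theorem \ref{thm:over}}\label{sec:over}

The bounds are attained by $\cP(M,M)$ and $\cQ(M,M)$.

The even case follows from the odd case. Indeed, let $\cF\subseteq2^{[n]}$ have diameter at most $2d$. The family $\cF\cup(\cF+\{n+1\})\subseteq2^{[n+1]}$ has diameter at most $2d+1$, with the same value of $M$. Suppose that at most $2M$ of its members lie outside $\{F:|(F+c)\setminus\{y\}|\le d\}$. By symmetry we may take $c\subseteq[n]$. The number of these members is $2|\cF\setminus B(c,d)|$ if $y=n+1$, and it is $|\cF\setminus B(c,d)|+|\cF\setminus B(c+\{y\},d)|$ otherwise. In both cases $\kappa(\cF)\le M$.

From now on let $s=2d+1$, $\varepsilon=d/n$ and $E=\binom n{d-2}$. All implied constants are absolute, and $\varepsilon$ is smaller than a suitable absolute constant. We have
\[
M=\binom{n-3}{d-1}=\Theta(E/\varepsilon),\qquad \sum_{i\le d-2}\binom ni\le2E,\qquad |B(c,d-1)|=M+O(E).
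\]
We first reduce the problem to diameter $3$, up to an error of $O(E)$.

\begin{lemma}\label{lem:approx}
If $\cF\subseteq2^{[n]}$ has diameter at most $2d+1$, there is a family $\Gamma$ of diameter at most $3$ such that all but $O(E)$ members of $\cF$ are within distance $d-1$ of a member of $\Gamma$.
\end{lemma}

\begin{proof}
Put $p=1/100$ and $\cF[c,k]=(\cF+c)_k$. Call a pair $(c,k)$ \emph{heavy} for $\cF$ if $k\ge d-1$ and a $p$-random set contains a member of $\cF[c,k]$ with probability greater than $0.9$. The four claims below apply to every family of diameter at most $2d+1$.

\medskip
{\bf Claim 1.} If $(c,k)$ and $(c',k')$ are heavy, then $|c+c'|+k+k'\le2d+1$. In particular $k\le d$.

Let $Z=c+c'$. Put each element independently in $W$, in $W'$, or in neither, with probabilities $p$, $p$ and $1-2p$. With probability greater than $0.8$, there are $A\in\cF[c,k]$ and $A'\in\cF[c',k']$ with $A\subseteq W$ and $A'\subseteq W'$. By Markov's inequality, $|Z\cap(W\cup W')|\le|Z|/25$ with probability at least $1/2$. When both events occur,
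\[
2d+1\ge|Z+A+A'|\ge k+k'+|Z|-2\lfloor|Z|/25\rfloor.
\]
Since $k+k'\ge2d-2$, this forces $|Z|<25$, and the claim follows.

\medskip
{\bf Claim 2.} If $\cF$ has no heavy pair, then each ball of radius $d+5$ contains at most $C_1E$ members of $\cF$, for an absolute constant $C_1$.

We show by induction on $i\in[0,7]$ that $|\cF[c,d-2+i]|=O(E)$ for all $c$. This is trivial for $i=0$. For $i\ge1$ and $k=d-2+i$, Lemma \ref{lem:DF} gives a set $S$ of size at most $J(i)$ that meets all but $(k/n)^i\binom nk=O(E)$ members of $\cF[c,k]$. Each $j\in S$ lies in at most $|\cF[c+\{j\},k-1]|=O(E)$ members. This completes the induction. Summing over the radii proves the claim.

\medskip
{\bf Claim 3.} If $(c,k)$ is heavy, then $|\cF\setminus B(c,d+4)|\le C_2E$, for an absolute constant $C_2\ge2$.

Suppose that $\cF[c,\ell]\ne\emptyset$ with $\ell\ge d+5$. Then $\ell\le k+2d+1\le3d+1$. Put $i=\lceil(\ell-d-2)/2\rceil\ge2$, and let $\mathcal U$ consist of all supersets of members of $\cF[c,k]$. By the diameter condition, $\mathcal U$ and $\cF[c,\ell]$ are cross $i$-intersecting. Apply simultaneous left shifts until both are shifted.

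A $p$-random set $W$ lies in the shifted $\mathcal U$ with probability greater than $0.9$. If $|W\cap[q]|>q/4$ for some $q$, then $|W\cap[4z]|\ge z$ for some $z\ge1$. The latter event has probability at most $\sum_{z\ge1}(16p)^z<0.2$. Hence the shifted $\mathcal U$ has a member $W$ with $|W\cap[q]|\le q/4$ for all $q$.

By Fact \ref{fact:shift}, each member $Z$ of the other shifted family satisfies $z:=|Z\cap[q]|\ge3q/4+i$ for some $q$. This implies $z\ge4i$ and $q\le2z$. Using $\ell\le d+2+2i$, we get
\[
|\cF[c,\ell]|\le\sum_{z\ge4i}4^z\binom n{\ell-z}\le2\cdot256^i\binom n{d+2-2i}\le2\cdot256^i(2\varepsilon)^{2i-4}E.
\]
Each $i\ge2$ arises from at most two values of $\ell$, so the sum over $\ell$ is $O(E)$.

\medskip
{\bf Claim 4.} If $|\cF|>(C_1+C_2)E$, then $\cF$ has a heavy pair.

Use induction on $\sum_{F\in\cF}|F|$. If $\cF$ is hereditary, Lemma \ref{lem:kat} shows that at most $2E$ members have size at least $d+4$, and Claim 2 applies. Otherwise some $D_j(\cF)\ne\cF$ has a heavy pair $(c,k)$ by induction. By Claim 3, it has more than $C_1E$ members in $B(c,d+4)$. So $\cF$ has more than $C_1E$ members in $B(c,d+5)$, and Claim 2 applies again.

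\medskip
Now let $\Gamma$ be the union of the balls $B(c,k-d+1)$ over all heavy pairs $(c,k)$ of $\cF$. By Claim 1, its diameter is at most $3$. The $(d-1)$-neighborhood of $\Gamma$ contains $B(c,k)$ for every heavy pair. The members of $\cF$ outside this neighborhood therefore form a family with no heavy pair, and Claim 4 completes the proof.
\end{proof}

In the next lemma, $\kappa$ refers to $s=3$, and $\cK_{c,y}=\{v\subseteq[n]:|(v+c)\setminus\{y\}|\le1\}$.

\begin{lemma}\label{lem:three}
Let $\Gamma$ have diameter at most $3$ and $\kappa(\Gamma)\ge2$.\\
{\rm(1)} No ball of radius $2$ contains $\Gamma$. After a translation and a permutation, $\Gamma\subseteq2^{[4]}$.\\
{\rm(2)} Suppose that $\Gamma$ consists of one set from each complementary pair in $2^{[4]}$. For every $v\in\Gamma$ there are $c\subseteq[4]$ and $y\in[4]$ such that $\Gamma\setminus\cK_{c,y}$ consists of $v$ and exactly one other set.
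\end{lemma}

\begin{proof}
(1) If $\Gamma\subseteq B(\emptyset,2)$, its $2$-sets form a star or a triangle, and so $\kappa(\Gamma)\le1$. This proves the first assertion. We may thus assume $\emptyset,[3]\in\Gamma$. Every member not contained in $[3]$ then has the form $\tau\cup\{j\}$, with $j>3$ and $\tau$ a nonempty proper subset of $[3]$. These six sets $\tau$ form an induced $6$-cycle in the cube.

Let $\tau_1\cup\{j\}\in\Gamma$ be of this form. Then $[3]\setminus\tau_1\notin\Gamma$. Since $\Gamma\not\subseteq B(\tau_1,2)$, there is a member $\tau_2\cup\{i\}$ with $i>3$ and $|\tau_1+\tau_2|\ge2$. The diameter condition forces $i=j$.

Suppose that another element $j'>3$ occurs in a member of $\Gamma$. In the same way we obtain members $\tau_1'\cup\{j'\}$ and $\tau_2'\cup\{j'\}$ with $\tau_1'\ne\tau_2'$. Each of $\tau_1',\tau_2'$ is within distance $1$ of both $\tau_1$ and $\tau_2$, which is impossible in a $6$-cycle. Hence at most one element outside $[3]$ occurs.

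(2) Each parity class of $2^{[4]}$ consists of four complementary pairs. Call a choice of one set from each of these pairs a \emph{transversal}. A \emph{flip} replaces one chosen set by its complement. The four neighbors of a set of the opposite parity form a transversal, which we call the \emph{star} with that center. There are $16$ transversals, of which $8$ are stars, and two distinct stars share $0$ or $2$ sets. Thus any two stars differ by an even number of flips. It follows that every flip turns a star into a non-star and a non-star into a star.

Consider a union of two transversals, one from each class. Call it \emph{mixed} if one is a star, say with center $c$, and the other is not. The four flips of the non-star are stars with no common member. One of them omits $[4]\setminus c$ and so contains $c$. Its center is therefore $c+\{y\}$ for some $y\in[4]$. The stars with centers $c$ and $c+\{y\}$ lie in $\cK_{c,y}$. Hence a mixed family has at most one member outside some $\cK_{c,y}$.

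So $\Gamma$ is not mixed, and flipping $v$ makes it mixed. Therefore $\Gamma\setminus\{v\}$ has at most one member outside some $\cK_{c,y}$. Since $\kappa(\Gamma)\ge2$, assertion (2) follows.
\end{proof}

\noindent{\bf Completion of the proof.}
Let $\Gamma$ be given by Lemma \ref{lem:approx}. The $(d-1)$-neighborhood of $\cK_{c,y}$ is
\[
\cK^+_{c,y}=\{F:|(F+c)\setminus\{y\}|\le d\},
\]
which is a translate of a Katona family for $s=2d+1$. If some $\cK_{c,y}$ misses at most one member of $\Gamma$, then $\kappa(\cF)\le M+O(E)\le2M$.

Otherwise we may assume $\Gamma\subseteq2^{[4]}$ by Lemma \ref{lem:three}(1). Enlarge $\Gamma$ to contain exactly one set from each complementary pair. Its diameter remains at most $3$, and its $(d-1)$-neighborhood lies in
\[
\cG=\{F:|F\setminus[4]|\le d-2\}\cup\{F:|F\setminus[4]|=d-1,\ F\cap[4]\in\Gamma\}.
\]
Thus $\cY=\cF\setminus\cG$ has size $O(E)$.

For $v\in\Gamma$, let $\delta_v$ count the sets $A\in\binom{[5,n]}{d-1}$ with $v\cup A\notin\cF$, and let $\delta=\max_v\delta_v$. Apply Lemma \ref{lem:three}(2) to a set $v$ attaining this maximum. Then
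\[
|\cG\setminus\cK^+_{c,y}|=2\binom{n-4}{d-1}+2\binom{n-4}{d-2}=2M,
\]
and at least $\delta$ of these sets are not in $\cF$. Hence $\kappa(\cF)\le2M-\delta+|\cY|$. It remains to prove $|\cY|\le\delta$.

Suppose that $\delta<|\cY|$. Then $\delta<\binom{n-4}{d-1}$, so $\cF$ has a member of size at most $d+3$. All its members thus have size at most $3d+4$. Choose $\tau\subseteq[4]$ such that
\[
\cY_\tau=\{F\setminus[4]:F\in\cY,\ F\cap[4]=\tau\}
\]
has at least $|\cY|/16$ members. If $\tau\notin\Gamma$, put $u=[4]\setminus\tau$ and $a=d-2$. If $\tau\in\Gamma$, use Lemma \ref{lem:three}(1) to choose $u\in\Gamma$ at distance $3$ from $\tau$, and put $a=d-1$. Let $b=d-1$. In both cases $u\in\Gamma$, all members of $\cY_\tau$ have size greater than $a$, and $|\tau+u|+a+b=2d+1$.

Form $\cD=\cD(\cY_\tau)$ as in Lemma \ref{lem:harper}, on the ground set $[5,n]$. For $A\in\cD$ we have $u\cup A\notin\cF$, so $|\cD_{d-1}|\le\delta$. Suppose that $A\in\cD$ is witnessed by $Z\in\cY_\tau$ and $|A|<d-1$. At least $n/2$ elements of $[5,n]$ lie outside $A\cup Z$, and adding any of them to $A$ gives a member of $\cD$. Hence $d|\cD_{i+1}|\ge\frac n2|\cD_i|$ for $i<d-1$, and so $|\cD|\le2\delta$.

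On the other hand, put $k=n-5-a$ and $w=k+d-2\in\{n-6,n-5\}$. Let $x=\min\{|\cY_\tau|,\binom wk\}$. Since $\binom wk=\binom w{d-2}=\Omega(E)$, we have $x=\Omega(|\cY|)$. The complements of the first $x$ sets of size $a+1$ in $[5,n]$ are $k$-subsets of one $w$-set. By Lemma \ref{lem:harper} and \eqref{eq:lym},
\[
2\delta\ge|\cD|\ge x\binom w{d-1}\Big/\binom w{d-2}=\frac{xk}{d-1}=\Omega(|\cY|/\varepsilon).
\]
For small $\varepsilon$, this contradicts $\delta<|\cY|$. \qed

\section{Proof of Theorem \ref{thm:hull}}\label{sec:hull}

Put $t=n-2d\ge2$ and $\pi_j=\binom{2j}j4^{-j}$. To prove the inequality we may assume, by continuity, that $\lambda$ is irrational. We pass to complements and work with $t$-intersecting families. Give a set $G$ weight $1+\lambda$ if $|G|<t+d$, and weight $1$ otherwise. The total weight of the complements of the members of $\cF$ is $|\cF|+\lambda\sigma(\cF)$.

The \emph{perturbed weight} of $G$ is its weight minus $\eta|G|$. Fix $\eta>0$ so small that these numbers are positive and that every $t$-intersecting family of maximum perturbed weight also has maximum weight. Let $\cG$ be a shifted family of this kind. It is inclusion-maximal, and hence closed under taking supersets.

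Let $\ell$ be least such that membership in $\cG$ depends only on the trace $G\cap[\ell]$. Let $h$ be greatest such that $\cG$ is invariant under all permutations of $[h]$. If $h\ge\ell$, then $\cG=\{G:|G\cap[\ell]|\ge a\}$ for some $a$ with $2a\ge\ell+t$. So $\cG\subseteq\{G:|G\cap[t+2r]|\ge t+r\}$ for $r=\lfloor(\ell-t)/2\rfloor$. The complements of the latter sets form a copy of $\cB_{d-r}$, and the inequality follows. We now assume $h<\ell$, which implies $\ell>t$, and derive a contradiction.

\medskip
{\bf Claim 1.} We have $\ell=t+2r$ for some $r\in[d]$. With $j=d-r$,
\[
\frac r{t+2r-1}<\theta:=\frac{1+\lambda(1-\pi_j)/2}{2+\lambda}.
\]

\begin{proof}
The family $\cE=\{A\subseteq[\ell-1]:A\notin\cG,\ A\cup\{\ell\}\in\cG\}$ is nonempty. Suppose that $A\in\cE$ and $|A\cap T|<t$ for some $T\in\cG$ with $T\subseteq[\ell]$. Comparing $T$ with $A\cup\{\ell\}$ shows that $T=A'\cup\{\ell\}$, where $|A\cap A'|=t-1$ and $A'\in\cE$. Also $A\cup A'=[\ell-1]$, since $A\cup\{y\}\in\cG$ for every $y\in[\ell-1]\setminus A$. In particular $|A|+|A'|=\ell+t-2$. Call such a pair $A,A'$ \emph{conflicting}.

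If $\cE'\subseteq\cE$ contains no conflicting pair, the following exchange preserves the $t$-intersecting property. Add all sets with trace in $\cE'$. Delete all sets with trace $A'\cup\{\ell\}$, where $A'$ conflicts with a member of $\cE'$.

Let $W(i)$ and $W'(i)$ be the total weight and perturbed weight of the sets with a fixed trace of size $i$. Suppose that $\cE_i\ne\emptyset$ and $i':=\ell+t-2-i\ne i$. The exchanges with $\cE'=\cE_i$ and $\cE'=\cE_{i'}$ give
\[
|\cE_i|W'(i)\le|\cE_{i'}|W'(i'+1),\qquad|\cE_{i'}|W'(i')\le|\cE_i|W'(i+1).
\]
This is impossible, because $W'$ is positive and strictly decreasing. Hence $\ell=t+2r$, and all members of $\cE$ have size $t+r-1$.

Some element of $[\ell-1]$ is avoided by a proportion at least $r/(\ell-1)$ of the members of $\cE$. Taking these members as $\cE'$ gives $|\cE'|W(t+r-1)\le(|\cE|-|\cE'|)W(t+r)$. Since $n-\ell=2j$,
\[
W(t+r)=4^j\Bigl(1+\lambda\frac{1-\pi_j}2\Bigr),\qquad W(t+r-1)=4^j\Bigl(1+\lambda\frac{1+\pi_j}2\Bigr).
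\]
Thus $r/(\ell-1)\le\theta$. The inequality is strict because $\theta$ is irrational.
\end{proof}

For $i\in[h]$, define
\[
\cX^i=\{X\subseteq[h+2,n]:[i]\cup X\in\cG,\ [i-1]\cup\{h+1\}\cup X\notin\cG\},
\]
and put $\cX^i=\emptyset$ for other $i$. Some $\cX^i$ is nonempty, since $\cG$ is shifted and not invariant on $[h+1]$. To each $X\in\cX^i$ we attach $\binom hi$ \emph{old} sets $A\cup X$ with $A\in\binom{[h]}i$, and $\binom h{i-1}$ \emph{new} sets $A\cup\{h+1\}\cup X$ with $A\in\binom{[h]}{i-1}$. The old sets belong to $\cG$ and the new sets do not. All have size $i+|X|$, and we assign their common weight to $X$. Write $\omega(\cdot)$ for the total weight of a subfamily of $\cX^i$.

\medskip
{\bf Claim 2.} Only one $\cX^i$ is nonempty. It satisfies $2i=h+t$ and is closed under complementation in $[h+2,n]$. Every intersecting family $\cX'\subseteq\cX^i$ satisfies
\begin{equation}\label{eq:push}
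\omega(\cX')\le\frac{h+1-i}{h+1}\,\omega(\cX^i).
\end{equation}

\begin{proof}
Let $Q=A\cup\{h+1\}\cup X$ be a new set of $X\in\cX^i$, and suppose that $|Q\cap G|<t$ with $G\in\cG$. For each $y\in[h]\setminus A$, the set $P_y=A\cup\{y\}\cup X$ is in $\cG$. It follows that $y\in G$, $h+1\notin G$ and $|P_y\cap G|=t$. Write $X'=G\setminus[h]$ and $i'=|G\cap[h]|$. If $X\cap X'$ had an element, shifting it to $h+1$ in $G$ would give a member meeting $P_y$ in only $t-1$ elements. So $X\cap X'=\emptyset$ and $i+i'=h+t$. Replacing $y$ by $h+1$ in $G$ also leaves only $t-1$ elements of $P_y$. Hence $X'\in\cX^{i'}$, and $G$ is one of its old sets.

Given $\cX'\subseteq\cX^i$, add all its new sets. Delete the old sets of every $X'\in\cX^{h+t-i}$ that is disjoint from a member of $\cX'$. By the previous paragraph, each added set meets each retained set in at least $t$ elements. Suppose that no old set of $\cX'$ is deleted. For two added sets $Q$ and $Q'$, replace $h+1$ in $Q'$ by an element of $[h]\setminus Q'$. This gives a retained set $P$ with $|Q\cap Q'|\ge|Q\cap P|\ge t$. So the resulting family is $t$-intersecting.

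If $\cX^i\ne\emptyset$ and $i'=h+t-i\ne i$, the exchanges with $\cX^i$ and $\cX^{i'}$ give
\[
\binom h{i-1}\omega(\cX^i)\le\binom h{i'}\omega(\cX^{i'}),\qquad
\binom h{i'-1}\omega(\cX^{i'})\le\binom hi\omega(\cX^i).
\]
Multiplying them yields $ii'\le(i-t+1)(i'-t+1)$, with both factors on the right positive. This is false for $t\ge2$. Hence $2i=h+t$. For an intersecting $\cX'$, the exchange gives $\binom h{i-1}\omega(\cX')\le\binom hi(\omega(\cX^i)-\omega(\cX'))$, which is \eqref{eq:push}.

Finally, let $X\in\cX^i$ and $\overline X=[h+2,n]\setminus X$. By maximality, each new set of $X$ meets some member of $\cG$ in fewer than $t$ elements. So some $X'\in\cX^i$ lies in $\overline X$, and $[i]\cup\overline X\in\cG$. The set $[i-1]\cup\{h+1\}\cup\overline X$ meets the old set $[h-i+1,h]\cup X$ in $t-1$ elements, so it is not in $\cG$. Thus $\overline X\in\cX^i$.
\end{proof}

Write $h=t+2r'$ and $i=t+r'$, where $0\le r'<r$. Let $\cX'=\{X\in\cX^i:n\in X\}$, which is exactly half of $\cX^i$. The sizes $i+|X|$ and $i+|\overline X|$ add up to $2(t+d)-1$, so exactly one of them is less than $t+d$. Hence $\omega(\cX^i)=(2+\lambda)|\cX'|$.

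We claim that a proportion at least $(1-\pi_j)/2$ of the members of $\cX'$ satisfy $i+|X|<t+d$. This is trivial for $j=0$. For $j\ge1$ we have $n>\ell$, and membership in $\cX^i$ depends only on $X\cap[\ell]$. The involution $X\mapsto\overline X\cup\{n\}$ of $\cX'$ shows that $i+|X|$ is distributed symmetrically about $t+d$. Once $X\cap[\ell]$ is fixed, $2j-1$ elements remain free. So the proportion with $i+|X|=t+d$ is at most $\binom{2j-1}j2^{1-2j}=\pi_j$, as required. With \eqref{eq:push} we obtain
\[
\theta\le\frac{\omega(\cX')}{\omega(\cX^i)}\le\frac{r'+1}{t+2r'+1}\le\frac r{t+2r-1}.
\]
This contradicts Claim 1 and proves the inequality of the theorem.

\medskip
For the second assertion, let $0\le j<d$. The family $\cB_{j+1}\setminus\cB_j$ has $4^j\binom{n-2j-2}{d-j-1}$ members, and a proportion $(1+\pi_j)/2$ of them have size greater than $d$. For $\cB_j\setminus\cB_{j+1}$ the corresponding numbers are $4^j\binom{n-2j-2}{d-j}$ and $(1-\pi_j)/2$. Put $\Phi_j=|\cB_j|+\lambda\sigma(\cB_j)$. Then $\Phi_{j+1}-\Phi_j$ has the sign of
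\begin{equation}\label{eq:sign}
\frac{2+\lambda+\lambda\pi_j}{2+\lambda-\lambda\pi_j}-\frac{n-d-j-1}{d-j},
\end{equation}
which strictly decreases in $j$ and is negative at $\lambda=0$.

If $\sigma(\cB_j)>\sigma(\cB_{j-1})$, we can therefore choose $\lambda>0$ with $\Phi_j=\Phi_{j-1}$, and then $\Phi_j$ is the maximum. So $\sigma(\cF)\ge\sigma(\cB_j)$ implies $|\cF|\le|\cB_j|$. \qed

\section{Concluding remarks}

Letting $\lambda\to\infty$ in \eqref{eq:sign} shows that $\sigma(\cB_1)=M$ is the largest of the numbers $\sigma(\cB_j)$ exactly when $n\ge4d-1$. By Fact \ref{fact:her}, the even case of Theorem \ref{thm:over} thus fails for $n<4d-1$. Our constant $C$ comes from Lemma \ref{lem:DF}, and we have not computed it.

\begin{problem}
Does every family of diameter at most $2d$ satisfy $\kappa(\cF)\le\binom{n-2}{d-1}$ when $n\ge4d-1$?
\end{problem}

The hypothesis $n>36(d+1)$ in Theorem \ref{thm:main}(2) enters only through Theorem \ref{thm:div}(2). A recent preprint of Zhang \cite{Zha} proves that diversity bound for $n\ge\max\{4k,6000\}$, and this range carries over with $k=d+1$.

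Two parts of the picture are not settled here. For small $n$ and $m>M$, our exact values are those at the points $m=\sigma(\cB_j)$ of Theorem \ref{thm:hull}. Also, we exhibit extremal families for Theorem \ref{thm:main} but do not list all of them, as Li and Wu did for $s$-union families with $m=2$.

\begin{problem}
Solve Problem \ref{prob} in the remaining range, and determine all cases of equality in Theorem \ref{thm:main}.
\end{problem}

\end{document}
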